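\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cl}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Har}{\mathcal H}
\newcommand{\Mon}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\tama}{\mathfrak O}
\newcommand{\ux}{\underline x}
\newcommand{\uD}{\underline D}
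\newcommand{\lc}{\mathrm H}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Representations of the Dunkl total angular momentum algebra]{The finite-dimensional representations of the Dunkl total angular momentum algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Total angular momentum algebra; Dunkl--Dirac operator; Rational Cherednik algebra; Local cohomology}

\begin{abstract}
We classify the finite-dimensional irreducible representations of the Dunkl total angular momentum algebra for every finite reflection group $W$ acting on a Euclidean space of dimension at least four. The parameter may be any complex one for which all nonzero modules in category $\mathcal O$ of the rational Cherednik algebra have support of dimension at least four. This holds outside countably many hyperplanes. Each representation is a space of Dunkl monogenics modulo its degenerate part, and it is labelled uniquely by an irreducible representation of $W$, a spinor module and a degree. For a product of two dihedral groups, this turns the known necessary conditions on highest weights into a complete list, with dimensions. For the remaining parameters we locate the source of any further representations, and we determine when uncountably many central characters occur.
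\end{abstract}

\maketitle

\section{Introduction}

The spinor-valued polynomials of a fixed degree that are annihilated by the Dirac operator, the monogenics, form an irreducible representation of the Pin group, whose Lie algebra acts by total angular momentum operators. This is one half of the Howe duality between that group and $\mathfrak{osp}(1|2)$. When partial derivatives are replaced by Dunkl operators, the group gives way to an associative algebra. We ask whether this algebra has finite-dimensional irreducible representations other than the monogenics, and we show that from dimension four on it generally does not.

Let $W$ be a finite reflection group on a Euclidean space of dimension $d$, with rational Cherednik algebra $H_\kappa$ \cite{EG}. The Dunkl Laplacian belongs to an $\mathfrak{sl}(2)$-triple in $H_\kappa$ \cite{He}, whose centraliser is the Dunkl angular momentum algebra $\A$ \cite{FH,CDM,BFH}. After tensoring with a Clifford algebra $\Cl$, the triple extends to a copy of $\mathfrak{osp}(1|2)$ spanned in odd degree by the Dunkl--Dirac operator $\uD$ and the vector variable $\ux$ \cite{OSS}. Its graded centraliser $\tama=\tama_\kappa$ is the \emph{Dunkl total angular momentum algebra} (TAMA). Its generators, its centre and its relations are studied in \cite{Os,CDMO1,CDMO2}.

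In dimension three, finite-dimensional irreducible representations have been classified for the Bannai--Ito algebra \cite{Hu}, which corresponds to $W=\ZZ_2^3$, and for $W=\mathsf D_{2m}\times\ZZ_2$ \cite{DBLOV}. In higher dimension, the action on monogenics was computed for $W=\ZZ_2^d$ in \cite{DBGV}. For general $W$, Ciubotaru and De Martino \cite{CDM} proved that the spaces of Dunkl harmonics are simple $\A$-modules when the parameter is generic and the standard module is unitary. The work closest to ours is that of De Martino, Langlois-R\'emillard and Oste \cite{DLO} on $W=\mathsf D_{2m_1}\times\mathsf D_{2m_2}$ with $d=4$. For real $\kappa$ they derive equations that the highest weight of a finite-dimensional irreducible representation must satisfy \cite[Theorem~5.6]{DLO}, and for small $\kappa$ they show that its weights have a triangular shape \cite[Theorem~5.17]{DLO}. They leave open which solutions belong to representations, and whether every representation occurs in the kernel of $\uD$. We know of no earlier classification for $d\geq4$ and $\kappa\neq0$.

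Our main result is such a classification, for all $W$. Let $r(\kappa)$ be the least dimension of the support of a simple module $L(\tau)$, $\tau\in\Irr W$, in category $\mathcal O$ for $H_\kappa$. It equals $d$ for $\kappa$ outside countably many hyperplanes. Theorem~\ref{thm:main} says that if $r(\kappa)\geq4$, then the homogeneous components of the spaces
\[
\ker\uD\,/\,(\ker\uD\cap\operatorname{im}\ux),\qquad\text{computed in }L(\tau)\otimes\bS\text{ for a spinor module }\bS,
\]
are nonzero, irreducible and pairwise inequivalent, and that $\tama$ has no other finite-dimensional irreducible representation. The parameter need not be real, small or unitary. Theorem~\ref{thm:harm} is the analogue for $\A$. Corollary~\ref{cor:dih} makes the hypothesis explicit for products of dihedral groups. For two factors it covers all the small parameters of \cite{DLO}, and every complex parameter outside an explicit arrangement of hyperplanes.

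When $r(\kappa)\leq3$ we do not obtain a complete list. We prove instead that every representation not accounted for by category $\mathcal O$ comes from an $H_\kappa$-module supported on an explicit cone of dimension at most two (Theorem~\ref{thm:all}). We also determine when uncountably many central characters occur (Proposition~\ref{prop:family}).

The proof uses no presentation of $\tama$. It is modelled on Grothendieck's Lefschetz theory \cite{SGA2} for the quadric $|x|^2=0$, a finite-dimensional $\A$-module being thought of as a module for a Cherednik algebra on this quadric in the sense of Etingof \cite{Et}. Several other ideas are borrowed. The passage to $H_\kappa$-modules rests on a theorem of Bernstein and Gelfand \cite{BG}. The analysis of supports adapts that of Ginzburg \cite{Gi} and of Bezrukavnikov and Etingof \cite{BE}. Bounding depth through the supports of dual modules is an argument of Etingof, Gorsky and Losev \cite{EGL}. Proposition~\ref{prop:fg} imitates the Kashiwara--Malgrange filtration.

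Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:tama} introduces the algebras and relates their modules. Section~\ref{sec:cone} studies modules along the isotropic cone. The main theorems, their proofs and examples are in Section~\ref{sec:rep}.

\section{Reflection groups and Cherednik algebras}\label{sec:prelim}

\subsection{Rational Cherednik algebra}
Let $V$ be the complexification of a Euclidean space $V_\RR$ of dimension $d$, with bilinear form $(\cdot,\cdot)$. Let $W\subset\mathsf O(V_\RR)$ be a finite reflection group, which may fix nonzero vectors. Its root system $R$ consists of unit vectors, and $\kappa\colon R\to\CC$ is $W$-invariant. Write $\PP=\CC[V]$, $x_v=(v,\cdot)\in\PP$ and $\NN=\{0,1,\dots\}$. The algebra $H_\kappa=H_\kappa(W,V)$ is generated in $\operatorname{End}(\PP)$ by $W$, the $x_v$, and the commuting Dunkl operators
\[
\xi_v=\partial_v+\sum_{\alpha\in R_+}\kappa_\alpha\frac{(\alpha,v)}{x_\alpha}(1-s_\alpha),\qquad
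[\xi_u,x_v]=(u,v)+2\sum_{\alpha\in R_+}\kappa_\alpha(\alpha,u)(\alpha,v)s_\alpha .
\]
For the filtration by total degree, $\operatorname{gr}H_\kappa=\CC[V\oplus V]\rtimes W$ \cite{EG}. In an orthonormal basis, put
\[
q=\sum_jx_j^2,\qquad\Delta=\sum_j\xi_j^2,\qquad E=\tfrac12\sum_j(x_j\xi_j+\xi_jx_j).
\]
Then $[E,x_v]=x_v$, $[E,\xi_v]=-\xi_v$, $[\Delta,x_v]=2\xi_v$, $[\xi_v,q]=2x_v$ and $[\Delta,q]=4E$. In particular $q,E,\Delta$ span a copy of $\mathfrak{sl}(2)$, and $\bigcap_nq^nN$ is a submodule of any $H_\kappa$-module $N$.

A \emph{weight module} is an $H_\kappa$-module $N=\bigoplus_\mu N_\mu$ graded by the eigenvalues of $E$. All gradings below are by a coset of $\ZZ$ in $\CC$, and bounds on weights refer to real parts. A \emph{truncation} is the sum of the weight spaces above some bound. We write $N^q$ and $N^\Delta$ for the kernels of $q$ and $\Delta$.

Category $\mathcal O$ consists of the finitely generated modules on which the $\xi_v$ are locally nilpotent \cite{GGOR}. Its objects have finite length. Its simple objects are the simple quotients $L(\tau)$ of the standard modules $\PP\otimes\tau$, for $\tau\in\Irr W$. The weights of $L(\tau)$ lie in $h_\tau+\NN$, where $h_\tau$ is the scalar by which $\frac d2+\sum_{\alpha\in R_+}\kappa_\alpha s_\alpha$ acts on $\tau$. On $L(\tau)$ there is a nondegenerate bilinear form for which $x_v$ and $\xi_v$ are adjoint.

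We use three symmetries. The Fourier automorphism is $x_v\mapsto\xi_v$, $\xi_v\mapsto-x_v$, $w\mapsto w$. The anti-automorphism $\iota$ is $x_v\mapsto x_v$, $\xi_v\mapsto-\xi_v$, $w\mapsto w^{-1}$. Finally, if $f\in\PP^W$ is homogeneous, then $\ad f$ is locally nilpotent, so we may localise at $f$. For $a\in\CC$, the \emph{twist by $f^a$} is the automorphism of $H_\kappa[f^{-1}]$ that fixes $\PP\rtimes W$ and sends $\xi_v$ to $\xi_v+af^{-1}\partial_vf$. It adds $a\deg f$ to $E$.

\subsection{Cuspidal flats}
A \emph{flat} is an intersection $X\subseteq V$ of reflecting hyperplanes, $X=V$ included. We have $V=X\oplus X^\perp$, and the pointwise stabiliser $W_X$ is the reflection group with roots $R\cap X^\perp$.

\begin{definition}
A flat $X$ is \emph{cuspidal} if $H_\kappa(W_X,X^\perp)$ has a nonzero finite-dimensional module. The least dimension of a cuspidal flat is denoted by $r(\kappa)$. For $j=1,2$, let $Z_j$ be the union of $\{0\}$ and of the cones $X\cap\{q=0\}$, where $X$ is cuspidal and $2\leq\dim X\leq j+1$.
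\end{definition}

By \cite[Corollary~3.24]{BE}, $X$ is cuspidal if and only if $WX$ is the support of some $L(\tau)$, so this agrees with the definition of $r(\kappa)$ in the introduction. A finite-dimensional $\mathfrak{sl}(2)$-module has its lowest weight in $\ZZ_{\leq0}$. Hence $r(\kappa)=d$ outside countably many hyperplanes, none of which contains $0$.

\subsection{Local cohomology}
A nonempty closed $W$-stable cone $Z\subseteq V$ is cut out by homogeneous invariants. Let $K$ be a graded module over $H_\kappa$, or over the centraliser of $q$ in $H_\kappa$. The \v Cech complex on these invariants makes the local cohomology $\lc^i_Z(K)$ and the space $\T_Z(K)$ of sections over $V\setminus Z$ into graded modules of the same kind. We say that $K$ is \emph{supported on $Z$} if $\lc_Z^0(K)=K$, and we abbreviate $\{0\}$ to $0$. The following facts are standard \cite{BH,SGA2}.
\begin{enumerate}[label=\textup{(L\arabic*)}]
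\item There is an exact sequence $0\to\lc^0_Z(K)\to K\to\T_Z(K)\to\lc^1_Z(K)\to0$. We have $\lc^i_{Z'}(\T_Z(K))=0$ for $i\leq1$ and $Z'\subseteq Z$. The functor $\T_Z$ is left exact and takes the same value on $K$ and on its truncations.
\item (Local duality.) Let $K$ be finitely generated over $\PP$. The graded dual $K^{[i]}$ of $\lc^i_0(K)$ is $\operatorname{Ext}^{d-i}_\PP(K,\PP)$, up to a shift. A prime $\mathfrak p$ of dimension $j$ is in its support if and only if $\lc^{i-j}_{\mathfrak p}(K_{\mathfrak p})\neq0$. In particular $\dim K^{[i]}\leq i$, and the components of dimension $i$ are the associated primes of $K$ of dimension $i$.
\item (Finiteness \cite[VIII, 2.3]{SGA2}.) If $K$ is finitely generated over $\PP$ and its associated primes have dimension at least $\dim Z+2$, then $\T_Z(K)$ is finitely generated.
\end{enumerate}

\section{Total angular momentum algebra}\label{sec:tama}

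\subsection{The even centraliser}
The Casimir element of $\mathfrak{sl}(2)$ is
\begin{equation}\label{eq:cas}
\Omega=(E-1)^2-q\Delta=(E+1)^2-\Delta q .
\end{equation}
Put $\chi(\mu)=(\mu-1)^2$, so that $\chi(\mu)=\chi(\nu)$ if and only if $\nu\in\{\mu,2-\mu\}$. For $v$ of weight $\mu$,
\begin{equation}\label{eq:pow}
\Delta q^sv=q^s\Delta v+4s(\mu+s-1)q^{s-1}v,
\end{equation}
also for negative $s$ when $q$ is invertible. Let $\A\subset\B$ be the centralisers in $H_\kappa$ of $\mathfrak{sl}(2)$ and of $q$, and let $J_{uv}=x_u\xi_v-x_v\xi_u$. The element $\Omega$ is central in $\A$. The first assertion below is in \cite{CDM,BFH}.

\begin{lemma}\label{lem:gen}
The algebra $\A$ is generated by $W$ and the $J_{uv}$. Under $\ad E$ we have $\B=\bigoplus_{k\geq0}\B_k$ with $\B_k=\PP_k\A$. Moreover $H_\kappa=\sum_n(\ad\Delta)^n\B$.
\end{lemma}
\begin{proof}
Each step of the degree filtration is a finite-dimensional $\mathfrak{sl}(2)$-module, and $\B$ is the space of highest-weight vectors. This gives the last claim, and it shows that $\operatorname{gr}\B$ is the space of highest-weight vectors of $\operatorname{gr}H_\kappa$. By classical invariant theory of $\mathsf{SL}(2)$, the latter is generated by $W$ and the symbols of the $x_v$ and $J_{uv}$.
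\end{proof}

It follows that the Fourier automorphism and the twists by $q^a$ fix $\A$ pointwise. Also, $\iota$ preserves $\B$, so the duals $K^{[i]}$ in (L2) are again left modules over $\B$ or $H_\kappa$.

Call $\lambda\in\CC$ \emph{dominant} if $\lambda\notin\ZZ_{\geq2}$. Every complex number is $\chi(\lambda)$ for a dominant $\lambda$.

\begin{lemma}\label{lem:sl2}
Let $N$ be a weight module.
\begin{enumerate}
\item $\Omega$ acts by $\chi(\mu)$ on $N^\Delta_\mu$ and on $(N/qN)_\mu$, and by $\chi(\mu+2)$ on $N^q_\mu$.
\item If $q$ is locally nilpotent on $N$, then $N_\mu\subset qN$ whenever $\re\mu>0$.
\item If $\Delta$ is locally nilpotent and $\lambda$ is dominant, then $N^\Delta_\lambda$ is the generalised $\chi(\lambda)$-eigenspace of $\Omega$ in $N_\lambda$, and it maps isomorphically onto $(N/qN)_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is \eqref{eq:cas}. In (ii), filtering by the kernels of the powers of $q$ shows that $\Omega$ is locally finite on $N_\mu$, with eigenvalues among the $\chi(\mu+2i)$, $i\geq1$. So $q\Delta=\chi(\mu)-\Omega$ is invertible on $N_\mu$. In (iii), $\Omega$ is likewise locally finite, and its eigenvalues on $N_{\lambda-2}$ are among the $\chi(\lambda-2i)$, $i\geq1$. None of these is $\chi(\lambda)$. The generalised eigenspace is therefore killed by $\Delta$ and meets $qN$ trivially, and (i) gives the rest.
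\end{proof}

Let $\mathcal N$ be the category of weight modules on which $\Delta$ is locally nilpotent. By (iii), the functor $N\mapsto N^\Delta_\lambda$ is exact on $\mathcal N$ for dominant $\lambda$.

\begin{proposition}\label{prop:BG}
Let $\lambda$ be dominant.
\begin{enumerate}
\item If $N\in\mathcal N$ is simple, then the $\A$-module $N^\Delta_\lambda$ is zero or simple.
\item For each simple $\A$-module $M$ on which $\Omega=\chi(\lambda)$, there is a unique simple module $\mathsf L_\lambda(M)\in\mathcal N$ with $\mathsf L_\lambda(M)^\Delta_\lambda\cong M$. It is a quotient of every $H_\kappa$-module generated by a copy of $M$ that is killed by $\Delta$ and $E-\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U=U(\mathfrak{sl}(2))$ and $\mathsf V=U/(U\Delta+U(E-\lambda))$. By \cite[Theorem~5.9]{BG}, the functor $-\otimes_U\mathsf V$ is fully faithful on Harish-Chandra bimodules annihilated on the right by $\Omega-\chi(\lambda)$. Thus, for any $\ad$-locally finite bimodule $Y$ with this right annihilator, $y\mapsto y\otimes1$ identifies the invariants of $Y$ with $(Y\otimes_U\mathsf V)^\Delta_\lambda$.

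Let $M$ be any $\A$-module with $\Omega=\chi(\lambda)$, and take $Y=H_\kappa\otimes_\A M$, where $U$ acts on both sides of the first factor. The isotypic components of $H_\kappa$ are $\A$-bimodules, so the invariants of $Y$ are $M$. Hence $\mathsf I(M)=Y\otimes_U\mathsf V\in\mathcal N$ satisfies $\mathsf I(M)^\Delta_\lambda=M$. It is the universal $H_\kappa$-module generated by $M$ subject to $\Delta M=(E-\lambda)M=0$.

If $N$ is simple and $0\neq M\subseteq N^\Delta_\lambda$ is a submodule, then $\mathsf I(M)\to N$ is onto, and exactness gives $M=N^\Delta_\lambda$. This proves (i). If $M$ is simple, the functor kills every proper submodule of $\mathsf I(M)$, and hence their sum. So $\mathsf I(M)$ has a unique simple quotient, which proves (ii).
\end{proof}

\subsection{Dual pair}
Let $\Cl$ be the complex Clifford algebra with generators $e_j$ and relations $\{e_j,e_k\}=2\delta_{jk}$. Modules are not assumed to be $\ZZ_2$-graded, so there is one simple $\Cl$-module $\bS$ for even $d$ and there are two for odd $d$. In $H_\kappa\otimes\Cl$, the elements $\ux=\sum x_je_j$ and $\uD=\sum\xi_je_j$ satisfy
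\[
\ux^2=q,\qquad\uD^2=\Delta,\qquad\{\uD,\ux\}=2E .
\]
The TAMA $\tama$ is the graded centraliser of $\ux$ and $\uD$. It lies in $\A\otimes\Cl$. Put
\[
\Theta=E-1-\ux\,\uD\in\A\otimes\Cl,\qquad\Sc=\Theta+\tfrac12 .
\]
The relations above give $\Theta^2=\Omega$, and they show that the Scasimir $\Sc$ anticommutes with $\ux$ and $\uD$. The element $\Sc^2$ is central in $\tama$.

Let $\tama^+$ (resp.\ $\tama^-$) consist of the elements that commute (resp.\ anticommute) with both $\ux$ and $\uD$, and let $\tama^\sharp=\tama^+\oplus\tama^-$. Then $\Theta$ is central in $\tama^\sharp$. Let $\epsilon$ be the automorphism equal to $\pm1$ on $\tama^\pm$, let $\pi$ be the parity automorphism, and put $\sigma=\epsilon\pi$. The fixed algebra of $\sigma$ is $\tama$. The unit $\omega=e_1\cdots e_d$ lies in $\tama^\sharp$ and satisfies $\sigma(\omega)=-\omega$. Thus
\begin{equation}\label{eq:sharp}
\tama^\sharp=\tama\oplus\tama\omega,\qquad\epsilon(\Theta)=\sigma(\Theta)=-1-\Theta .
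\end{equation}
We write $M^\epsilon$, $M^\pi$, $M^\sigma$ for twisted modules.

\begin{proposition}\label{prop:transfer}
Let $\theta\neq0$. Taking the $\theta$-eigenspace of $\Theta$ gives a bijection from the finite-dimensional simple $\A\otimes\Cl$-modules on which $\theta$ is an eigenvalue of $\Theta$ to the finite-dimensional simple $\tama^\sharp$-modules on which $\Theta=\theta$.
\end{proposition}
\begin{proof}
For $b\in\A\otimes\Cl$ put
\[
b'=\{\Theta,b\}=\uD\,\ux b-b\ux\,\uD-2b,\qquad b''=\uD b\ux-\ux b\uD .
\]
Using $[\Delta,\ux]=2\uD$, $[\uD,q]=2\ux$ and the fact that $b$ commutes with $q,E,\Delta$, one finds $yb'=-b''y$ and $yb''=-b'y$ for $y\in\{\ux,\uD\}$. Hence $b'\mp b''\in\tama^\pm$ and $b'\in\tama^\sharp$. (These combinations are those appearing in the projector of \cite{Os}.)

In $\A_\theta=(\A\otimes\Cl)/(\Omega-\theta^2)$ consider the idempotent $e=\frac12(1+\Theta/\theta)$. The homomorphism $\tama^\sharp/(\Theta-\theta)\to e\A_\theta e$, $a\mapsto ae$, is onto because $eb'e=2\theta\,ebe$. It is injective because $b\mapsto b'/2\theta$ induces a left inverse. Its simple modules therefore correspond, by $M\mapsto eM$, to the simple $\A_\theta$-modules with $eM\neq0$.

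It remains to see that $M$ is finite-dimensional when $eM$ is. The two-index symmetries $O_{jk}\in\tama$ lie in $J_{jk}+\CC W\otimes\Cl$ \cite{Os}. Lemma~\ref{lem:gen} and induction on the degree give $\A\otimes\Cl=(\CC W\otimes\Cl)\,\tama$. So $M=(\CC W\otimes\Cl)\,eM$.
\end{proof}

Since $\Cl$ is semisimple, the finite-dimensional simple $\A\otimes\Cl$-modules are the $M_0\otimes\bS$ with $M_0$ a finite-dimensional simple $\A$-module.

\section{Modules along the isotropic cone}\label{sec:cone}

\subsection{Supports and depth}

\begin{lemma}\label{lem:supp}
Let $K$ be a graded $\B$-module that is finitely generated over $\PP$. Let $Y\neq0$ be an irreducible component of its support, and $X$ the smallest flat containing $Y$. Then $X$ is cuspidal. If $qK=0$, then $\dim Y=\dim X-1$. If the action extends to $H_\kappa$, then $Y=X$.
\end{lemma}
\begin{proof}
The $W_X$-invariant polynomial $\delta=\prod_{\alpha\in R\setminus X^\perp}x_\alpha$ does not vanish identically on $Y$. Choose a smooth point $p\neq0$ of $Y$ with $\delta(p)\neq0$ that lies on no other component. Let $\xi'_v$ be the Dunkl operators of $W_X$ on $\PP$. Since $\delta(\xi_v-\xi'_v)\in\PP\rtimes W$, we have
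\[
\delta\xi'_v\in H_\kappa,\qquad\ell_{uv}=\delta(x_u\xi'_v-x_v\xi'_u)\in\B .
\]

For $u\in X$ we have $\xi'_u=\partial_u$. So for $u,v\in X$ the element $\ell_{uv}$ is a derivation of $\PP$. It preserves the annihilator of $K$, hence its minimal primes \cite{Se}, and so it is tangent to $Y$. The values of these vector fields at $p$ span $X\cap p^\perp$. Thus $\dim Y\geq\dim X-1$, with equality if $q$ vanishes on $Y$, because $q$ does not vanish on $X$. For an $H_\kappa$-module, the derivations $\delta\partial_u$, $u\in X$, give $Y=X$ in the same way.

Now fix $u\in X$ with $\delta(p)(u,p)=1$, and put $\eta_v=\ell_{uv}$ for $v\in X^\perp$. Let $I$ be the ideal of $X$, which is generated by the $x_v$ with $v\in X^\perp$. For $v'\in X^\perp$ and $u'\in X$,
\[
[\eta_v,x_{v'}]=\delta x_u[\xi'_v,x_{v'}],\qquad[\eta_v,x_{u'}]=-(u,u')\delta x_v\in I .
\]
Let $\mathfrak m_p$ be the ideal of $p$, and put $F=\bigoplus_{n\geq0}F_n$ with $F_n=I^nK/\mathfrak m_pI^nK$. By the two relations, $\eta_v$ induces an operator of degree $-1$ on $F$ with $[\eta_v,x_{v'}]=[\xi'_v,x_{v'}]\in\CC W_X$. Hence the surjection $\CC[X^\perp]\otimes F_0\to F$ from the standard module intertwines $\xi'_v$ with $\eta_v$, and $F$ is an $H_\kappa(W_X,X^\perp)$-module. It is nonzero by Nakayama's lemma. It is finite-dimensional because, near $p$, the support of $K$ lies in $X$, so that $I^nK_p=0$ for large $n$.
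\end{proof}

\begin{lemma}\label{lem:fin}
Let $K$ be a graded $\B$-module, finitely generated over $\PP$, with $qK=0$.
\begin{enumerate}
\item If $\lc^0_{Z_1}(K)=0$, then $\lc^1_0(K)$ is finite-dimensional.
\item If $\lc^0_{Z_2}(K)=0$, then the associated primes of $K$ have dimension at least $3$. If also $\lc^1_{Z_1}(K)=0$, then $\lc^2_0(K)$ is finite-dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:supp}, a component of dimension $j\in\{1,2\}$ of the support of any $K^{[i]}$ lies in $Z_j$. By (L2), every associated prime of $K$ of dimension $j\leq2$ therefore lies in $Z_2$, and in $Z_1$ if $j\leq1$. This proves (i) and the first part of (ii), and it excludes two-dimensional components of $K^{[2]}$. A one-dimensional component would be a line in $Z_1$, whose generic point $\mathfrak p$ satisfies $\lc^1_{Z_1}(K)_{\mathfrak p}=\lc^1_{\mathfrak p}(K_{\mathfrak p})\neq0$.
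\end{proof}

\begin{lemma}\label{lem:depth}
Every $L=L(\tau)$ has depth at least $r(\kappa)$ over $\PP$. If $r(\kappa)\geq1$, then $q$ is injective and $\Delta$ is surjective on $L$.
\end{lemma}
\begin{proof}
The support of a nonzero graded $H_\kappa$-module that is finitely generated over $\PP$ is a union of cuspidal flats. This follows from Lemma~\ref{lem:supp}, except when the support is $0$. In that case the module is finite-dimensional, so $V^W=0$ and $0$ is a cuspidal flat. Since $\dim L^{[i]}\leq i$, we get $L^{[i]}=0$ for $i<r(\kappa)$. If $q$ is not injective, then the simple module $L$ is supported on $\{q=0\}$, which contains no nonzero flat. Finally, $\Delta$ is adjoint to $q$.
\end{proof}

\subsection{Finite generation}

\begin{proposition}\label{prop:fg}
Let $N$ be an $H_\kappa$-module generated by a finite-dimensional $\A$-submodule $M\subseteq N^\Delta_\lambda$, with $\lambda$ dominant. Then the truncations of $N/qN$ and $N^q$ at $\re\mu>|\lambda|$ are finitely generated over $\PP$.
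\end{proposition}
\begin{proof}
Put $T=\B M=\PP M$. We first show that
\begin{equation}\label{eq:b}
(\Omega-\chi(\lambda+k))(\Omega-\chi(\lambda-k))\,T_{\lambda+k}\subseteq qT .
\end{equation}
For $b\in\B_k$, equation \eqref{eq:cas} gives $\Omega^ib\,\Omega^j\equiv(E-1)^{2i}(E-1-k)^{2j}b$ modulo $qH_\kappa$. The polynomial $G(s,t)=(s-t)^2-2k^2(s+t)+k^4$ satisfies
\[
G(s,\nu^2)=(s-(\nu+k)^2)(s-(\nu-k)^2).
\]
Let $s$ and $t$ act on $b$ by left and right multiplication by $\Omega$. Then $G(s,t)b\in qH_\kappa\cap\B$, and this intersection is $q\B$ because $q$ is not a zero divisor. Applying $G(s,t)b$ to $M$, where $\Omega=(\lambda-1)^2$, gives \eqref{eq:b}.

By Lemma~\ref{lem:gen}, the graded $\A$-submodules $F_n=\sum_{i\leq n}\Delta^iT$ exhaust $N$. By \eqref{eq:cas} we have $\Delta qT\subseteq T$. So for $n\geq1$ the operator $\Delta^n$ maps $(T/qT)_{\mu+2n}$ onto $(F_n/F_{n-1})_\mu$. The only possible eigenvalues of $\Omega$ on the latter space are therefore $\chi(\mu+2n)$ and $\chi(2\lambda-\mu-2n)$. One of them equals $\chi(\mu)$ or $\chi(\mu+2)$ only if
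\[
n=1,\qquad\text{or}\quad\lambda\in\{n,n+1\},\qquad\text{or}\quad\mu\in\{1-n,\,-n,\,\lambda-n,\,\lambda-n-1\}.
\]
None of this happens for $n\geq2$ and $\re\mu>|\lambda|$. For such $\mu$, Lemma~\ref{lem:sl2}(i) gives $N^q_\mu\subseteq F_1$ and $N_\mu\subseteq F_1+qN$. Finally, $F_1$ lies in the finitely generated module $\PP M+\sum_j\PP\xi_jM$.
\end{proof}

\subsection{Poles along the cone}
In this subsection $r(\kappa)\geq4$. Put $\K(\tau)=L(\tau)[q^{-1}]/L(\tau)$, and let $\K^\circ(\tau)\in\mathcal N$ be the submodule of vectors killed by a power of $\Delta$.

\begin{proposition}\label{prop:poles}
The module $\K^\circ(\tau)$ is zero or simple. If it is nonzero, it determines $\tau$.
\end{proposition}
\begin{proof}
Write $L=L(\tau)$, $\K=\K(\tau)$, $\K^\circ=\K^\circ(\tau)$ and $\mathcal E=L/qL$. By Lemma~\ref{lem:depth}, $\mathcal E$ has depth at least $3$.

We claim that $\K/\K'$ is supported at $0$ for every nonzero submodule $\K'$. After enlarging $\K'$ so that $\lc^0_0(\K/\K')=0$, we must show that $\K'=\K$. Let $N\subseteq L[q^{-1}]$ be the preimage of $\K'$. Then $\lc^0_0(N/qN)=0$, because division by $q$ embeds $N/qN$ in $L[q^{-1}]/N$. There is an exact sequence
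\[
0\to\mathcal E'\to\mathcal E\to N/qN\to\K'/q\K'\to0,\qquad\mathcal E'\cong(\K')^q\neq0 .
\]
As $\mathcal E$ has positive depth, $\mathcal E'_\mu\neq0$ for all large $\mu$. By Lemma~\ref{lem:sl2}(ii), $\K'/q\K'$ is supported at $0$. Since $\lc^0_0(N/qN)=0$, it embeds in $\lc^1_0(\mathcal E/\mathcal E')$, which has finite dimension $c$ by Lemma~\ref{lem:fin}(i). In particular the weights of $N/qN$ are bounded below. With $N^\infty=\bigcap_nq^nN$ we obtain
\[
\dim(N/N^\infty)_\mu=\sum_{i\geq0}\dim(N/qN)_{\mu-2i}\leq c+\dim L_\mu-\sum_{i\geq0}\dim\mathcal E'_{\mu-2i}.
\]
For large $\mu$ this is less than $\dim L_\mu$. So the simple module $L$ does not embed in $N/N^\infty$, and $L\subseteq N^\infty$. This means that $N=L[q^{-1}]$, and the claim follows.

If $0\neq\K'\subseteq\K^\circ$, then $\K^\circ/\K'$ is supported at $0$ and $\Delta$ is locally nilpotent on it. Were it nonzero, its Fourier twist would contain some $L(\tau')$ on which $q$ is locally nilpotent, contrary to Lemma~\ref{lem:depth}. So $\K^\circ$ is zero or simple. If it is nonzero, the claim gives $\T_0((\K^\circ)^q)=\T_0(\K^q)$. Up to a shift, this graded $W$-module is $\T_0(\mathcal E)=\mathcal E$, whose lowest weight space is $\tau$.
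\end{proof}

\section{Finite-dimensional representations}\label{sec:rep}

\subsection{Arbitrary parameters}
There is no hypothesis on $d$, $W$ or $\kappa$ in this subsection.

\begin{theorem}\label{thm:all}
Let $M$ be a finite-dimensional simple module over $\A$ (resp.\ $\tama$). Then $M$ is a subquotient of $N$ (resp.\ of some $N\otimes\bS$), where $N$ is either some $L(\tau)$ or an $H_\kappa$-module supported on $Z_2$. If $\Omega$ (resp.\ $\Sc^2$) does not act by the square of an element of $\ZZ$ (resp.\ $\frac12+\ZZ$), then $Z_2$ can be replaced by $Z_1$. When the cone in question is $0$, one can take $N=L(\tau)$.
\end{theorem}
\begin{proof}
Consider first $\A$. Choose a dominant $\lambda$ with $\Omega=\chi(\lambda)$ on $M$, and let $N=\mathsf L_\lambda(M)$. Then $M\cong(N/qN)_\lambda$ by Lemma~\ref{lem:sl2}(iii). If $\lc^0_{Z_2}(N)\neq0$, then $N$ is supported on $Z_2$ and we are done. In this case $q$ and $\Delta$ are both locally nilpotent, so $\lambda\in\ZZ$.

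Assume now that $\lc^0_{Z_2}(N)=0$, and put $N'=\T_{Z_1}(N)\supseteq N$. The quotient $N'/N$ is supported on $Z_1$. We claim that the weights of $N'/qN'$ are bounded below. As $N$ is simple, $q$ is either injective or locally nilpotent on $N$, and then also on $N'$.

\emph{Case 1: $q$ is injective.} By Lemma~\ref{lem:sl2}(ii) applied to $N'/N$, the map $N/qN\to N'/qN'$ is onto in weights with positive real part. By Proposition~\ref{prop:fg}, some truncation $K$ of $N'/qN'$ is finitely generated. Since $\lc^0_{Z_1}(N')=\lc^1_{Z_1}(N')=0$, the sequence $0\to N'\to N'\to N'/qN'\to0$ gives $\lc^0_{Z_1}(N'/qN')=0$. Thus $N'/qN'\subseteq\T_0(K)$. The quotient $\T_0(K)/K=\lc^1_0(K)$ is finite-dimensional by Lemma~\ref{lem:fin}(i), which proves the claim.

\emph{Case 2: $q$ is locally nilpotent.} By Proposition~\ref{prop:fg}, some truncation $K_0$ of $N^q$ is finitely generated. Its associated primes have dimension at least $3$ by Lemma~\ref{lem:fin}(ii). So $K=(N')^q=\T_{Z_1}(K_0)$ is finitely generated by (L3). We have $\lc^1_{Z_1}(K)=0$ by (L1). Also $\lc^0_{Z_2}(K)=0$, since this submodule meets $K_0$ trivially and is therefore supported on $Z_1$. Hence $\lc^2_0(K)$ is finite-dimensional by Lemma~\ref{lem:fin}(ii). By Lemma~\ref{lem:sl2}(ii), $N'/qN'$ is supported at $0$. As $\lc^0_0(N')=\lc^1_0(N')=0$, the sequences
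\[
0\to qN'\to N'\to N'/qN'\to0,\qquad0\to K\to N'\to qN'\to0
\]
give injections $N'/qN'\hookrightarrow\lc^1_0(qN')\hookrightarrow\lc^2_0(K)$. The claim follows.

By the claim, the weights of the $H_\kappa$-module $N'/\bigcap_nq^nN'$ are bounded below. If $N$ embeds in it, then $N$ is some $L(\tau)$. Otherwise $N\subseteq qN'$. Then $N/qN$ is a quotient of $(N'/N)^q$ by the snake lemma, and $M$ is a subquotient of $N'/N$, which is supported on $Z_1$.

If $M$ is a subquotient of a module supported at $0$, it is a subquotient of a finitely generated one. The Fourier twist of the latter lies in $\mathcal O$ and has the same $\A$-action. Hence $M$ is a subquotient of some $L(\tau)$.

Finally, let $M$ be an $\tama$-module. It embeds in a simple quotient of $\tama^\sharp\otimes_\tama M$, on which $\Theta$ acts by a scalar $\theta$. By \eqref{eq:sharp}, after twisting by $\sigma$ we may assume $\theta\neq0$. By Proposition~\ref{prop:transfer}, $M$ embeds in $M_0\otimes\bS$ for a finite-dimensional simple $\A$-module $M_0$ with $\Omega=\theta^2$. Since $\Sc^2=(\theta+\frac12)^2$ on $M$, the result for $M_0$ gives the result for $M$.
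\end{proof}

\begin{proposition}\label{prop:family}
The central element $\Sc^2$ takes uncountably many values on the finite-dimensional simple $\tama$-modules if and only if there is a cuspidal flat of dimension two.
\end{proposition}
\begin{proof}
If there is no such flat, then $Z_1=0$. By Theorem~\ref{thm:all}, each value is the square of an element of $\frac12+\ZZ$ or an eigenvalue of $\Sc^2$ on some $L(\tau)\otimes\bS$.

If there is one, some $L=L(\tau)$ has two-dimensional support, and the support of $L/qL$ is a finite union of lines. Choose a nonconstant homogeneous $f\in\PP^W$ that vanishes on none of these lines. Then $(L/qL)[f^{-1}]$ is nonzero, with finite-dimensional weight spaces. Let $N$ be the twist of $L[f^{-1}]$ by $f^a$. As $a$ varies, we obtain for every $\mu\in\CC$ a nonzero finite-dimensional $\A$-module $(N/qN)_\mu$, on which $\Omega=\chi(\mu)$. Its tensor product with $\bS$ has a simple $\tama$-submodule on which $\Sc^2=(\frac12\pm(\mu-1))^2$ for one of the signs.
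\end{proof}

\subsection{Classification}

\begin{definition}
For $\tau\in\Irr W$ and $\bS\in\Irr\Cl$, put $L=L(\tau)$ and $N=L\otimes\bS$. The spaces of \emph{reduced harmonics} and \emph{reduced monogenics} of weight $\mu$ are
\[
\Har_\mu(\tau)=L^\Delta_\mu/(L^\Delta_\mu\cap qL),\qquad
\Mon_\mu(\tau,\bS)=N^{\uD}_\mu/(N^{\uD}_\mu\cap\ux N),
\]
where $N^{\uD}=\ker\uD$. They are modules over $\A$ and $\tama^\sharp$ respectively. The weight $\mu=h_\tau+n$ corresponds to polynomial degree $n$.
\end{definition}

\begin{theorem}\label{thm:harm}
Suppose that $r(\kappa)\geq4$. The modules $\Har_\mu(\tau)$, for $\tau\in\Irr W$ and $\mu\in h_\tau+\NN$, are simple and pairwise non-isomorphic. Every finite-dimensional simple $\A$-module is one of them.
\end{theorem}
\begin{proof}
Let $L=L(\tau)$. Suppose $q^iu\in L^\Delta_\mu$ with $i\geq1$ and $u\notin qL$. Then \eqref{eq:pow} gives $4i(\mu-i-1)u=-q\Delta u$, so $i=\mu-1$ and $\Delta u=0$. The converse also follows from \eqref{eq:pow}. Hence
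\begin{equation}\label{eq:deg}
L^\Delta_\mu\cap qL=q^{\mu-1}L^\Delta_{2-\mu}\ \text{ if }\mu\in\ZZ_{\geq2},\qquad L^\Delta_\mu\cap qL=0\ \text{ otherwise}.
\end{equation}
By Lemma~\ref{lem:depth}, $\dim L^\Delta_\mu=\dim(L/qL)_\mu$. This dimension increases strictly along $h_\tau-1+\NN$, because $L/qL$ admits a regular sequence of two linear forms. So $\Har_\mu(\tau)\neq0$ for all $\mu\in h_\tau+\NN$.

\emph{Simplicity.} If $\mu$ is dominant, then $\Har_\mu(\tau)=L^\Delta_\mu$ is simple by Proposition~\ref{prop:BG}, and
\begin{equation}\label{eq:dom}
\mathsf L_\mu(\Har_\mu(\tau))=L(\tau).
\end{equation}
Let $\mu\in\ZZ_{\geq2}$. By \eqref{eq:pow} and \eqref{eq:deg}, the map $v\mapsto q^{1-\mu}v$ embeds $\Har_\mu(\tau)$ in $\K^\circ(\tau)^\Delta_{2-\mu}$. The latter is simple by Propositions~\ref{prop:poles} and~\ref{prop:BG}. So $\Har_\mu(\tau)$ is simple, and
\begin{equation}\label{eq:anti}
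\mathsf L_{2-\mu}(\Har_\mu(\tau))=\K^\circ(\tau).
\end{equation}

\emph{Exhaustion.} By Theorem~\ref{thm:all}, a finite-dimensional simple module is a subquotient of some $L(\tau)$. Filtering by the kernels of the powers of $\Delta$, we see that it is a subquotient of some $L(\tau)^\Delta_\mu$. By \eqref{eq:deg} it is $\Har_\mu(\tau)$ or $\Har_{2-\mu}(\tau)$.

\emph{Distinctness.} Suppose $\Har_\mu(\tau)\cong\Har_{\mu'}(\tau')$. The action of $\Omega$ gives $\mu'\in\{\mu,2-\mu\}$. If $\mu'=\mu$, then $\tau=\tau'$ by \eqref{eq:dom}, or by \eqref{eq:anti} and Proposition~\ref{prop:poles}. Suppose $\mu'=2-\mu\neq\mu$. If $\mu\in\ZZ$, we may assume $\mu\leq0$, and then $L(\tau)\cong\K^\circ(\tau')$. This is impossible, since $q$ is injective on the first module and locally nilpotent on the second.

There remains the case $\mu\notin\ZZ$. Let $N$ be the twist of $L(\tau')[q^{-1}]$ by $q^{\mu-1}$, which has the same $\A$-action. In $N$, the subspace $\Har_{\mu'}(\tau')$ has weight $\mu$, and it is killed by $q\Delta=\chi(\mu)-\Omega$, hence by $\Delta$. By Proposition~\ref{prop:BG} and \eqref{eq:dom}, $L(\tau)$ is a subquotient of $N$. For every $k\in\NN$, the number $\chi(\mu+k)$ is an eigenvalue of $\Omega$ on $L(\tau)_{\mu+k}$. On the other hand, the eigenvalues on $N_{\mu+k}$ have the form $\chi(\nu)$, where $\nu\in\mu'+k+2\ZZ$ is a weight of $L(\tau')$. Now $\nu=\mu+k$ would force $\mu\in\ZZ$, and $\nu=2-\mu-k$ is not a weight for large $k$. This is a contradiction.
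\end{proof}

\begin{theorem}\label{thm:main}
Let $W$ be any finite reflection group and suppose that $r(\kappa)\geq4$. Then
\[
(\tau,\bS,n)\longmapsto\Mon_{h_\tau+n}(\tau,\bS)
\]
is a bijection from $\Irr W\times\Irr\Cl\times\NN$ onto the set of isomorphism classes of finite-dimensional simple $\tama$-modules. With $f(\mu)=\dim\bS\cdot(\dim L(\tau)_\mu-\dim L(\tau)_{\mu-1})$,
\begin{equation}\label{eq:dim}
\dim\Mon_\mu(\tau,\bS)=
\begin{cases}
f(\mu)-f(1-\mu),&\mu\in\ZZ_{\geq1},\\
f(\mu),&\text{otherwise.}
\end{cases}
\end{equation}
If $h_\tau\notin\ZZ_{\leq0}$, then $\Mon_\mu(\tau,\bS)$ is the whole space of monogenics of weight $\mu$.
\end{theorem}
\begin{proof}
On $N=L(\tau)\otimes\bS$, the operator $\ux$ is injective and $\uD$ is surjective, by Lemma~\ref{lem:depth}. So $\dim N^{\uD}_\mu=f(\mu)$. Suppose $\ux^iu\in N^{\uD}_\mu$ with $i\geq1$ and $u\notin\ux N$. Since $\Sc$ anticommutes with $\ux$,
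\[
(-1)^i(\mu-\tfrac12)u=\Sc u=(\mu-i-\tfrac12)u-\ux\,\uD u .
\]
Thus $\uD u=0$, the integer $i$ is odd, and $i=2\mu-1$. Conversely, for $\mu\in\ZZ_{\geq1}$ the element $\Sc$ acts on $\ux^{2\mu-1}N^{\uD}_{1-\mu}$ by $\mu-\frac12$, so $\uD$ kills this space. This proves \eqref{eq:dim} and the last assertion. Since $L(\tau)$ has depth at least $3$, the function $f$ increases strictly along $h_\tau-1+\NN$. So $\Mon_\mu(\tau,\bS)\neq0$ exactly when $\mu\in h_\tau+\NN$.

Let $\mu\neq1$. For $u\in N^{\uD}_{\mu-1}$ we have $\uD\,\ux u=2(\mu-1)u$. It follows that $N^\Delta_\mu=N^{\uD}_\mu\oplus\ux N^{\uD}_{\mu-1}$, and $\Theta$ acts on the summands by $\mu-1$ and $1-\mu$. Also, $\Theta$ acts on $(\ux N/qN)_\mu$ by $1-\mu$, so $N^{\uD}_\mu\cap\ux N=N^{\uD}_\mu\cap qN$. Reducing modulo $qN$, we obtain the decomposition into $\Theta$-eigenspaces
\begin{equation}\label{eq:split}
\Har_\mu(\tau)\otimes\bS\cong\Mon_\mu(\tau,\bS)\oplus\Mon_{\mu-1}(\tau,\bS)^\epsilon
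\end{equation}
as $\tama^\sharp$-modules.

Consider the list of all $\Mon_\mu(\tau,\bS)$ and all $\Mon_\mu(\tau,\bS)^\epsilon$ with $\mu\in h_\tau+\NN$. Fix $\theta\neq0$. The members with $\Theta=\theta$ are the nonzero modules $\Mon_{1+\theta}(\tau,\bS)$ and $\Mon_{-\theta}(\tau,\bS)^\epsilon$. By \eqref{eq:split} these are the nonzero $\theta$-eigenspaces of the modules $\Har_{1\pm\theta}(\tau)\otimes\bS$. By Theorem~\ref{thm:harm} and Proposition~\ref{prop:transfer}, they are the finite-dimensional simple $\tama^\sharp$-modules with $\Theta=\theta$, each appearing once. Twisting by $\epsilon$ permutes the list and exchanges $\theta=-1$ with $\theta=0$, so the same holds for $\theta=0$.

We now restrict to $\tama$. We have $\Mon_\mu(\tau,\bS)^\sigma\cong\Mon_\mu(\tau,\bS^\pi)^\epsilon$, so $\sigma$ exchanges the two halves of the list and fixes no member. Let $M$ and $M'$ be members. By \eqref{eq:sharp} and Clifford theory, their restrictions to $\tama$ are semisimple, and $\tama^\sharp\otimes_\tama M\cong M\oplus M^\sigma$. Hence
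\[
\operatorname{Hom}_\tama(M,M')=\operatorname{Hom}_{\tama^\sharp}(M\oplus M^\sigma,M').
\]
So the members of the first half stay simple and pairwise non-isomorphic over $\tama$. Every finite-dimensional simple $\tama$-module embeds in a member $M$ of the list, and $M$ and $M^\sigma$ have the same restriction. This completes the proof.
\end{proof}

\subsection{Products of dihedral groups}
Let $\mathsf D_{2m}$, $m\geq2$, have parameters $\kappa',\kappa''$ on its two simple reflections, with $\kappa'=\kappa''$ when $m$ is odd. Call it \emph{regular} if
\begin{equation}\label{eq:reg}
\kappa',\kappa''\notin\tfrac12+\ZZ\qquad\text{and}\qquad\kappa'\pm\kappa''\notin\tfrac2m\ZZ\setminus\ZZ .
\end{equation}

\begin{corollary}\label{cor:dih}
Let $W=\mathsf D_{2m_1}\times\dots\times\mathsf D_{2m_k}\subset\mathsf O(2k)$, and suppose that at least two factors are regular. Then Theorems~\ref{thm:harm} and~\ref{thm:main} apply. If $k=2$, the finite-dimensional simple $\tama$-modules are the reduced monogenics of degree $n$ in $\PP\otimes\tau\otimes\bS$, one for each $(\tau,n)\in\Irr W\times\NN$. They have dimension
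\[
2(n+1)(n+2)\dim\tau,
\]
except when $h_\tau\in\ZZ_{\leq0}$ and $1-h_\tau\leq n\leq1-2h_\tau$. In that case one subtracts the same expression with $n$ replaced by $1-2h_\tau-n$.
\end{corollary}
\begin{proof}
The invariant $r(\kappa)$ is additive on products, so we must show that it equals $2$ for a regular dihedral group. A reflecting line is cuspidal only if its parameter lies in $\frac12+\ZZ$. Suppose that the origin is cuspidal. Then some $L(\tau)$ is finite-dimensional, so $h_\tau\in\ZZ_{\leq0}$. Two-dimensional $\tau$ have $h_\tau=1$, so $\tau$ is a character. Twisting by it changes the signs of some parameters and makes the polynomial representation reducible. By \cite{DJO} (see also \cite[Section~5]{Du}), reducibility requires $\kappa'$ or $\kappa''$ to lie in $-\frac12-\NN$, or $\kappa'+\kappa''$ to lie in $-\frac2m\NN\setminus\ZZ$. This contradicts \eqref{eq:reg}.

For $k=2$, Lemma~\ref{lem:depth} shows that $L(\tau)$ has depth $4$. It is therefore free over $\PP$ and equal to $\PP\otimes\tau$. As $\dim\bS=4$, formula \eqref{eq:dim} gives the dimensions.
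\end{proof}

A parameter that is small in the sense of \cite[Definition~5.16]{DLO} satisfies $|\kappa'\pm\kappa''|<1/m$ on each factor. Both factors are then regular, and $|h_\tau-2|<1$ for all $\tau$. So for small $\kappa$ the finite-dimensional irreducible representations are exactly the full spaces of monogenics of a given degree in the standard modules.

\begin{example}
For $W=\ZZ_2^d$, the setting of \cite{DBGV}, $r(\kappa)$ is the number of indices $j$ with $\kappa_j\notin\frac12+\ZZ$. For $W=S_d$ acting on $\CC^d$, we have $r(\kappa)=d$ unless $\kappa$ is rational with denominator $\ell\geq2$. In that case $r(\kappa)=a+b$, where $d=a\ell+b$ and $0\leq b<\ell$ \cite[Example~3.25]{BE}. Theorem~\ref{thm:main} thus also covers many parameters at which category $\mathcal O$ is not semisimple.
\end{example}

\begin{remark}
The bound $r(\kappa)\geq4$ cannot be lowered. If $r(\kappa)\leq1$, then some $L(\tau)/qL(\tau)$ is finite-dimensional, and its reduced monogenics vanish in large degree. If $r(\kappa)=2$, the list is incomplete by Proposition~\ref{prop:family}. For $r(\kappa)=3$, take $d=3$ and $W$ trivial. Then $\A=U(\mathfrak{so}(3))$, and its representations of half-integer spin, tensored with $\bS$, give $\tama$-modules with values of $\Sc^2$ that do not occur on $\PP\otimes\bS$. We have not determined whether such additional modules exist whenever $r(\kappa)=3$.
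\end{remark}

\end{document}
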